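\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Big Birkhoff sums by counting]{Big Birkhoff sums in $d$-decaying Gauss like systems: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liao and Rams computed the Hausdorff dimension of the sets of points whose Birkhoff sums grow at a prescribed fast rate in a $d$-decaying Gauss like system. We give a short elementary proof of their formulas, which also covers the critical exponents. One clause of their result, for the potential $e^{j^c}$ with $c>1$, is false as stated: we show that the set in question is empty. All the other clauses are proved in full.
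\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{1,2,\dots\}$, and let $S_n(x)$ be the sum of the first $n$ partial quotients of an irrational $x\in(0,1)$. These sums obey a weak law of large numbers (Khintchine \cite{Kh}) but no reasonable strong law (Philipp \cite{Ph}). One therefore asks for the Hausdorff dimension of the set where $S_n(x)/\Phi(n)\to1$ for a given $\Phi$. Linear $\Phi$ were treated by Iommi and Jordan \cite{IJ}. For $\Phi(n)=e^{n^\alpha}$ the dimension is $1$ when $\alpha<1/2$ (Wu and Xu \cite{WX}) and $1/2$ when $\alpha\ge1/2$ (Xu \cite{Xu}, Liao and Rams \cite{LR16}). For $\Phi(n)=e^{\beta^n}$ it is $1/(\beta+1)$ \cite{Xu}.

In \cite{LR22}, Liao and Rams extended this picture to other potentials and to the following systems, which come from Jordan and Rams \cite{JR}. Our purpose is to give a simpler proof of that extension.

\begin{definition}\label{def}
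Let $d>1$. A sequence of $C^1$ maps $f_i:[0,1]\to[0,1]$, $i\in\N$, is a \emph{$d$-decaying Gauss like} iterated function system if
\begin{itemize}
\item[(1)] the sets $f_i((0,1))$ are pairwise disjoint;
\item[(2)] the union of the sets $f_i([0,1])$ is $[0,1)$;
\item[(3)] $f_i<f_j$ on $(0,1)$ only if $i<j$;
\item[(4)] for some $m\in\N$ and $A<1$, every composition $f$ of $m$ of the maps satisfies $0<|f'|\le A$;
\item[(5)] for each $\delta>0$ there are $K_1,K_2>0$ such that $K_1i^{-d-\delta}\le|f_i'|\le K_2i^{-d+\delta}$ for all $i$.
\end{itemize}
\end{definition}

For a word $w=(a_1,\dots,a_n)$ put $f_w=f_{a_1}\circ\dots\circ f_{a_n}$. We call $I(w)=f_w([0,1])$ a basic interval of order $n$, and write $|I(w)|$ for its length. The basic intervals along a sequence $\underline a\in\N^\N$ shrink to a point $\Pi(\underline a)$. Outside a countable set, every $x\in[0,1]$ comes from exactly one sequence, whose terms are the \emph{digits} $a_n(x)$. We disregard this countable set in all inclusions. The \emph{bounded distortion property} asks for constants $K_3,K_4>0$ such that, for all words $v$ and $w$,
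\begin{equation}\label{BD}
K_3\,|I(v)|\,|I(w)|\le |I(vw)|\le K_4\,|I(v)|\,|I(w)|.
\end{equation}

Given a potential $\varphi:\N\to\R_+$ and a growth rate $\Phi:\N\to\R_+$, let
\[
S_n\varphi(x)=\sum_{k=1}^n\varphi(a_k(x)),\qquad
E_\varphi(\Phi)=\Big\{x\in(0,1):\lim_{n\to\infty}\frac{S_n\varphi(x)}{\Phi(n)}=1\Big\}.
\]
In the four statements below, the labels (I), (II) and (III) refer to
\[
\text{(I) } \Phi(n)=e^{n^\alpha},\qquad
\text{(II) } \Phi(n)=e^{\beta^n},\qquad
\text{(III) } \Phi(n)=e^{e^{\gamma^n}},
\]
where $\alpha>0$ and $\beta,\gamma>1$.

\begin{theorem}\label{T1}
Let $\varphi(j)=j^a$ with $a>0$. Then $\dim_HE_\varphi(\Phi)$ equals\\
{\rm(I-1)} $1$, if $\alpha<1/2$ and \eqref{BD} holds;\\
{\rm(I-2)} $1/d$, if $\alpha\ge1/2$;\\
{\rm(II)} $1/(d\beta-\beta+1)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\varphi(j)=e^{(\log j)^b}$ with $b>1$. Then $\dim_HE_\varphi(\Phi)$ equals\\
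{\rm(I-1)} $1$, if $\alpha<b/(b+1)$ and \eqref{BD} holds;\\
{\rm(I-2)} $1/d$, if $\alpha\ge b/(b+1)$;\\
{\rm(II)} $1/(d\beta^{1/b}-\beta^{1/b}+1)$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\varphi(j)=e^{j^c}$ with $0<c<1$. Then $\dim_HE_\varphi(\Phi)$ equals\\
{\rm(I-1)} $1$, if $\alpha<1$ and \eqref{BD} holds;\\
{\rm(I-2)} $(1-c)/d$, if $\alpha\ge1$;\\
{\rm(II)} $(1-c)/d$;\\
{\rm(III)} $(1-c)/\big(d\gamma-(1-c)(\gamma-1)\big)$.
\end{theorem}

\begin{theorem}\label{T4}
Let $\varphi(j)=e^{j^c}$ with $c\ge1$. Then\\
{\rm(I-1)} $\dim_HE_\varphi(\Phi)=1$, if $\alpha<1$, $c=1$ and \eqref{BD} holds;\\
{\rm(I-1$'$)} $E_\varphi(\Phi)$ is empty, if $\alpha<1$ and $c>1$;\\
{\rm(I-2)} $\dim_HE_\varphi(\Phi)=0$, if $\alpha\ge1$.
\end{theorem}

\begin{remark}
These are Theorems 1.2--1.5 of \cite{LR22} (we quote the arXiv version), with one correction. Theorem 1.5\,(I-1) there asserts dimension $1$ for every $c\ge1$. By (I-1$'$), that assertion is false for $c>1$. The construction in \cite[Section 3.1]{LR22} uses the real number $\varphi^{-1}(\Phi(n_k)-\Phi(n_{k-1}))$ as a digit, and for $c>1$ rounding it changes the value of $\varphi$ by an unbounded factor.
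\end{remark}

\begin{remark}
The critical values of $\alpha$ in Theorems \ref{T1}--\ref{T3} are excluded in \cite{LR22}. They were studied by Zhang \cite{Zh}; see the account in \cite{SZ}. Here they need no separate argument. Also, an estimate of Bakhtawar and Rams \cite{BR} allows one to drop \eqref{BD} altogether; see Remark \ref{R:noBD}.
\end{remark}

The proof differs from that of \cite{LR22} in three ways.
\begin{itemize}
\item All lower bounds come from one count of intervals, Lemma \ref{L:count}. This replaces two local dimension computations. With the pigeonhole principle, it also replaces the appeal to the approximation theorem of Mauldin and Urba\'nski \cite{MU}.
\item The two inductive convolution estimates \cite[Lemmas 2.4 and 2.5]{LR22} are not needed. A telescoping sum shows that the geometric means of the digits are unbounded, and this alone gives the upper bound $1/d$.
\item The case by case calculations of \cite[Section 4]{LR22} become the single formula \eqref{dimF}.
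\end{itemize}
We use condition (5) as it stands, without setting $\delta=0$. The only tool quoted from dimension theory is the mass distribution principle.

Several ingredients are borrowed, although we prove them here. Lemma \ref{L:count} is the lower bound of Feng, Wen and Wu \cite{FWW} for homogeneous Moran sets, argued as in \cite[Example 4.6]{Fa}. Lemma \ref{L:window} is a special case of \cite[Lemma 2.3]{LR22}, which descends from \cite[Lemma 3.2]{FLWW}. Its covering argument, and its use for fast $\Phi$, follow \cite{LR22}. Lemma \ref{L:good} is a standard variant of Good's bound \cite{Go}; compare \cite{FLWW} and \cite[Lemma 2.2]{SZ}. Placing large digits at sparse positions is the method of \cite{WX}, also used in \cite{LR22}. For continued fractions, Fang, Moreira and Zhang \cite{FMZ} have already explained the drop of dimension through averages of logarithms of digits, and Section \ref{S:upper} shares their point of view.

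Section \ref{S:lemmas} contains the lemmas. Section \ref{S:slow} treats the parts (I-1) and (I-1$'$), and Section \ref{S:rest} treats the others. We write $u_n\sim v_n$ when $u_n/v_n\to1$.

\section{Technical lemmas}\label{S:lemmas}

By (1)--(3), the basic intervals of a given order have disjoint interiors. Moreover, $I(w1),I(w2),\dots$ lie end to end in this order and fill $I(w)$ except for one endpoint. Hence
\begin{equation}\label{sum}
\sum_{w\in\N^n}|I(w)|=1.
\end{equation}
By (4), (5) and the chain rule, for $w=(a_1,\dots,a_n)$ we have
\begin{gather}
|I(w)|\le A^{\lfloor n/m\rfloor},\label{shrink}\\
K_1^n(a_1\cdots a_n)^{-d-\delta}\le|I(w)|\le K_2^n(a_1\cdots a_n)^{-d+\delta}.\label{length}
\end{gather}

\begin{lemma}[Mass distribution principle, {\cite[4.2]{Fa}}]\label{L:mdp}
If a compact set $X\subset\R$ carries a probability measure $\mu$ with $\mu(J)\le C|J|^s$ for all sufficiently short intervals $J$, then $\dim_HX\ge s$.
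\end{lemma}

Fix $p\in\N$ and nonempty finite sets $W_1,W_2,\ldots\subset\N^p$, and let
\[
X=\Pi(W_1\times W_2\times\cdots),\qquad t_k=\#W_k,\qquad N_k=t_1\cdots t_k.
\]
The $N_k$ intervals $I(w_1\cdots w_k)$ with $w_i\in W_i$ are said to be of \emph{level} $k$. Let $\ell_k$ be the length of the shortest one.

\begin{lemma}\label{L:count}
With this notation,
\[
\dim_HX\ge\liminf_{k\to\infty}\frac{\log N_k}{-\log(t_{k+1}\ell_{k+1})}.
\]
\end{lemma}

\begin{proof}
Disjointness of interiors gives $t_{k+1}\ell_{k+1}\le\ell_k\le1/N_k$, so the right side is at most $1$. Let $s>0$ be smaller than the right side. Then $N_k(t_{k+1}\ell_{k+1})^s\ge1$ for large $k$.

Let $\mu$ be the image under $\Pi$ of the product of the uniform distributions on the sets $W_k$. Given a short interval $J$, choose $k$ with $\ell_{k+1}\le|J|<\ell_k$. Then $J$ meets at most $2$ intervals of level $k$, and at most $|J|/\ell_{k+1}+2\le3|J|/\ell_{k+1}$ intervals of level $k+1$. Since $\min(1,y)\le y^s$,
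\[
\mu(J)\le\frac3{N_k}\min\Big(1,\frac{|J|}{t_{k+1}\ell_{k+1}}\Big)
\le\frac{3|J|^s}{N_k(t_{k+1}\ell_{k+1})^s}\le3|J|^s.
\]
Now apply Lemma \ref{L:mdp}.
\end{proof}

The next lemma deals with digits confined to moving windows.

\begin{lemma}\label{L:window}
Suppose that $s_n>1$, $s_n\to\infty$ and $\log s_{n+1}/\log s_n\to\rho\in[1,\infty)$. For $0<\tau\le1$ let
\[
B(\tau)=\big\{x:|a_n(x)-s_n|\le s_n^\tau/2\ \text{ for all large }n\big\}.
\]
Then
\[
\dim_HB(\tau)=\frac{\tau}{d\rho-\tau(\rho-1)}.
\]
\end{lemma}

\begin{proof}
The set $B(\tau)$ is a countable union of sets $X$ as above with $p=1$, in which finitely many initial $W_n$ are singletons and the others are $W_n=\{j\in\N:|j-s_n|\le s_n^\tau/2\}$. Fix one such $X$.

Put $L_n=\log(s_1\cdots s_n)$. Then $L_n/n\to\infty$ and $L_{n+1}/L_n\to\rho$, by the Stolz--Ces\`aro theorem. Since $\log t_n=\tau\log s_n+O(1)$,
\[
\frac{\log N_n}{L_n}\to\tau,\qquad\frac{\log t_{n+1}}{L_n}\to\tau(\rho-1).
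\]
The digits of a level $n$ interval $I$ satisfy $\log(a_1\cdots a_n)=L_n+O(n)$. As $\delta$ in \eqref{length} is arbitrary, $-\log|I|\sim dL_n$ uniformly in $I$. Therefore
\[
\frac{\log N_n}{-\log(t_{n+1}|I|)}\to\frac{\tau}{d\rho-\tau(\rho-1)}
\]
uniformly over the intervals $I$ of level $n+1$.

Taking $I$ to be the shortest, we get the lower bound from Lemma \ref{L:count}. Now take $I$ to be the longest. Since $W_{n+1}$ consists of consecutive integers, the level $n+1$ intervals within a given level $n$ interval form a single interval. So $X$ is covered by $N_n$ intervals of length at most $t_{n+1}|I|$, which gives the upper bound.
\end{proof}

The last lemma is used when the individual digits cannot be located.

\begin{lemma}\label{L:good}
The set $G$ of points $x$ for which $(a_1(x)\cdots a_n(x))^{1/n}$ is unbounded has Hausdorff dimension at most $1/d$.
\end{lemma}

\begin{proof}
Let $s>1/d$ and choose $\delta>0$ with $(d-2\delta)s>1$. If $R$ is large enough, \eqref{length} gives, for all $n$,
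\[
\sum_{a_1\cdots a_n\ge R^n}|I(a_1,\dots,a_n)|^s
\le\Big(K_2^sR^{-\delta s}\sum_{j\ge1}j^{-(d-2\delta)s}\Big)^n\le2^{-n}.
\]
For every $N$, the intervals in these sums with $n\ge N$ cover $G$. Hence $\mathcal H^s(G)=0$.
\end{proof}

\section{Proofs for (I-1) of Theorems \ref{T1}--\ref{T4} and (I-1$'$) of Theorem \ref{T4}}\label{S:slow}

In this section $\Phi(n)=e^{n^\alpha}$ with $\alpha<1$.

\subsection{Proofs for (I-1)}\label{S:full}
In each of the four cases $\varphi$ increases to infinity, and there are $C,\kappa>0$ such that
\begin{equation}\label{hyp}
\varphi(j+1)\le C\varphi(j),\qquad\log j\le C(\log\varphi(j))^\kappa,\qquad\alpha(1+\kappa)<1.
\end{equation}
Indeed, take $\kappa=1$ for $j^a$, $\kappa=1/b$ for $e^{(\log j)^b}$, and any small $\kappa$ for $e^{j^c}$ with $c\le1$. Fix $\sigma$ with $\alpha<\sigma<1-\alpha\kappa$, and an integer $p\ge2$. Implied constants may depend on $p$. We build points of $E_\varphi(\Phi)$ from blocks of $p$ digits.

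\smallskip
\emph{The free blocks.} For $q\in\N$ let
\[
V_q=\{w\in\N^p:e^{-q}<|I(w)|\le e^{1-q}\}.
\]
By \eqref{sum}, these sets are finite and $\sum_qe^{1-q}\#V_q\ge1=\sum_q\frac1{q(q+1)}$. So we can fix $q$ with
\begin{equation}\label{V}
\#V_q\ge\frac{e^{q-1}}{q(q+1)}.
\end{equation}
Since $V_q$ is nonempty, \eqref{shrink} shows that $q\to\infty$ as $p\to\infty$.

\smallskip
\emph{The large digits.} For $j\ge1$ put $k_j=\lfloor j^{1/\sigma}\rfloor$ and $\Phi_j=\Phi(pk_j)$. The sequence $k_j$ is strictly increasing. Since $\log\Phi_j=p^\alpha j^{\alpha/\sigma}+o(1)$ and $\alpha<\sigma$, we have $\Phi_{j+1}\sim\Phi_j$. Starting from $U_0=\Phi_0=0$, let $u_j$ be the least positive integer such that
\[
U_j:=U_{j-1}+\varphi(u_j)\ge\Phi_j.
\]
If $u_i>1$, minimality gives $U_{i-1}<\Phi_i$ and
\[
\varphi(u_i)\le C\varphi(u_i-1)\le C(\Phi_i-U_{i-1})\le C(\Phi_i-\Phi_{i-1}).
\]
Applying this to the last $i\le j$ with $u_i>1$, if there is one, we get
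\[
0\le U_j-\Phi_j\le C\max_{i\le j}(\Phi_i-\Phi_{i-1})+j\varphi(1)=o(\Phi_j).
\]
Thus $U_j\sim\Phi_j$. As $\varphi(u_j)\le U_j$, \eqref{hyp} also gives $\log u_j=O(k_j^{\alpha\kappa})$.

\smallskip
\emph{The Cantor set.} Let $W_{k_j}$ consist of the single word $(1,\dots,1,u_j)\in\N^p$, and let $W_k=V_q$ for all other $k$. Let $X$ be the corresponding set. The digits of $x\in X$ other than the $u_j$ are bounded. So for $pk_j\le n<pk_{j+1}$ we have
\[
S_n\varphi(x)=U_j+O(n),\qquad\Phi_j\le\Phi(n)\le\Phi_{j+1}.
\]
Hence $X\subset E_\varphi(\Phi)$.

Only $O(k^\sigma)$ indices $j$ have $k_j\le k$, and by \eqref{length} each of them satisfies $-\log|I(1,\dots,1,u_j)|=O(k^{\alpha\kappa})$. Using \eqref{BD}, we obtain
\begin{align*}
\log N_k&=k\log\#V_q+O(k^\sigma),\\
-\log\ell_k&\le k(q+|\log K_3|)+O(k^{\sigma+\alpha\kappa}).
\end{align*}
Both error terms are $o(k)$, and $t_{k+1}\ge1$. So Lemma \ref{L:count} gives
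\begin{equation}\label{full}
\dim_HE_\varphi(\Phi)\ge\frac{\log\#V_q}{q+|\log K_3|}.
\end{equation}
By \eqref{V}, the lower limit of the right side as $p\to\infty$ is at least $1$. \qed

\subsection{Proof for (I-1$'$) of Theorem \ref{T4}}
Let $\varphi(j)=e^{j^c}$ with $c>1$, and suppose that $x\in E_\varphi(\Phi)$. For large $j$, let $n$ be the greatest integer with $\Phi(n)\le\varphi(j+1)/2$. Then $n\le(j+1)^{c/\alpha}$. Since $\Phi(n+1)\sim\Phi(n)$, we have $S_n\varphi(x)/\varphi(j+1)\to1/2$ as $j\to\infty$. In particular, for large $j$ none of the first $n$ digits of $x$ exceeds $j$. But then
\[
\frac{S_n\varphi(x)}{\varphi(j+1)}\le\frac{n\,\varphi(j)}{\varphi(j+1)}\le(j+1)^{c/\alpha}e^{-j^{c-1}}\to0,
\]
a contradiction. \qed

\section{Remaining proofs}\label{S:rest}

Put $\Delta(n)=\Phi(n)-\Phi(n-1)$ and
\[
F=\{x:\varphi(a_n(x))\sim\Delta(n)\}.
\]
By the Stolz--Ces\`aro theorem, $F\subset E_\varphi(\Phi)$. If $\Phi(n)=e^{n^\alpha}$ with $\alpha<1$, then $\Delta(n)\sim\alpha n^{\alpha-1}\Phi(n)$. For all our other growth rates $\Phi(n)=O(\Delta(n))$, so every $x\in E_\varphi(\Phi)$ satisfies
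\[
\varphi(a_n(x))=S_n\varphi(x)-S_{n-1}\varphi(x)=\Delta(n)+o(\Phi(n))\sim\Delta(n).
\]
Thus $\log\Delta(n)\sim\log\Phi(n)$ in all cases, and
\begin{equation}\label{EF}
E_\varphi(\Phi)=F\quad\text{unless }\Phi(n)=e^{n^\alpha}\text{ with }\alpha<1.
\end{equation}

\subsection{Theorem \ref{T4}, case (I-2)}
Here distinct values of $\varphi$ differ by a factor of at least $e$. So any two points of $F$ have the same digits from some position on. By \eqref{EF}, $E_\varphi(\Phi)$ is at most countable. \qed

\subsection{Theorems \ref{T1}--\ref{T3}, cases (I-2), (II) and (III)}
Regard $\varphi$ as a function on $[1,\infty)$, and put $g=\log\varphi$ and $s_n=\varphi^{-1}(\Delta(n))$ for large $n$. Then $x\in F$ if and only if $g(a_n(x))-g(s_n)\to0$. The following table defines $\theta$ and records $\rho=\lim\log s_{n+1}/\log s_n$ for each type of growth rate.
\[
\renewcommand{\arraystretch}{1.3}
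\begin{array}{c|c|c|c|ccc}
&&&&\multicolumn{3}{c}{\rho}\\
\varphi(y)&\theta&y^\theta g'(y)&\log s_n\sim&\text{(I)}&\text{(II)}&\text{(III)}\\\hline
y^a&1&a&a^{-1}\log\Phi(n)&1&\beta&\\
e^{(\log y)^b}&1&b(\log y)^{b-1}&(\log\Phi(n))^{1/b}&1&\beta^{1/b}&\\
e^{y^c}&1-c&c&c^{-1}\log\log\Phi(n)&1&1&\gamma
\end{array}
\]
For $0<\tau\le\theta$, the mean value theorem gives
\[
|g(s_n\pm s_n^\tau/2)-g(s_n)|=\tfrac12s_n^\tau g'(y)\quad\text{for some }y\in[s_n/2,3s_n/2].
\]
By the third column, this tends to $0$ if $\tau<\theta$, and stays away from $0$ if $\tau=\theta$. As $g$ is increasing, $B(\tau)\subset F\subset B(\theta)$ for all $\tau<\theta$. Applying Lemma \ref{L:window} and letting $\tau\to\theta$, we find
\begin{equation}\label{dimF}
\dim_HF=\frac{\theta}{d\rho-\theta(\rho-1)}.
\end{equation}
In every case this is the value stated in the theorems. By \eqref{EF} and the inclusion $F\subset E_\varphi(\Phi)$, all that remains is the upper bound in (I-2) of Theorems \ref{T1} and \ref{T2} when $\alpha<1$.

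\subsection{Theorems \ref{T1} and \ref{T2}, case (I-2): the upper bound for $\alpha<1$}\label{S:upper}
Here $\log j=C(\log\varphi(j))^\kappa$, with $(C,\kappa)=(1/a,1)$ or $(1,1/b)$, and the hypothesis on $\alpha$ reads $\alpha(1+\kappa)\ge1$. By Lemma \ref{L:good}, it suffices to show that $E_\varphi(\Phi)\subset G$.

Let $x\in E_\varphi(\Phi)$, and write $a_k=a_k(x)$ and $S_k=S_k\varphi(x)$. Since $\log S_k=k^\alpha+o(1)$,
\[
\sum_{n<k\le2n}\log\frac{S_k}{S_{k-1}}\sim(2^\alpha-1)n^\alpha.
\]
Since $\alpha<1$, the largest term $\epsilon_n$ of this sum tends to $0$. Let $M_n$ be the number of $k\in(n,2n]$ with $\varphi(a_k)>S_n/n$. Every other $k$ contributes at most $\varphi(a_k)/S_{k-1}\le1/n$, so the sum is at most $1+\epsilon_nM_n$. Hence $M_n/n^\alpha\to\infty$, and
\[
\frac{\log(a_1\cdots a_{2n})}{n}\ge\frac{CM_n}{n}\Big(\log\frac{S_n}n\Big)^\kappa
\sim C\,\frac{M_n}{n^\alpha}\,n^{\alpha(1+\kappa)-1}\to\infty.
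\]
Thus $x\in G$. This completes the proofs of Theorems \ref{T1}--\ref{T4}. \qed

\begin{remark}\label{R:noBD}
The parts (I-1) hold without \eqref{BD}; nothing above depends on this remark. We use the almost tempered distortion of Bakhtawar and Rams \cite[Section 2.1]{BR} in the following form: for each $\epsilon>0$ and all large $p$,
\[
\min|f_w'|\ge|I(w)|^{1+\epsilon}\qquad(w\in\N^p).
\]
It gives $|I(w_1\cdots w_k)|\ge\prod_i|I(w_i)|^{1+\epsilon}$, which replaces the one use of \eqref{BD} in Section \ref{S:full}. The denominator in \eqref{full} becomes $(1+\epsilon)q$, and we let $p\to\infty$ and then $\epsilon\to0$.

For completeness, here is their argument. Let $w=(a_1,\dots,a_p)$, and let $\omega_i$ be the oscillation of $\log|f_{a_i}'|$ on $I(a_{i+1},\dots,a_p)$, or on $[0,1]$ if $i=p$. Given $\eta>0$, condition (5) provides $M$ such that $\omega_i\le\eta\log a_i$ whenever $a_i>M$. The other $\omega_i$ add up to $o(p)$ uniformly in $w$, by \eqref{shrink} and the uniform continuity of $\log|f_1'|,\dots,\log|f_M'|$. So for large $p$ the oscillation of $\log|f_w'|$ is at most $\eta(p+\log(a_1\cdots a_p))$. By \eqref{shrink} and \eqref{length}, this is at most $C'\eta\log(1/|I(w)|)$, with $C'$ depending only on the system. Since $|f_w'|$ takes the value $|I(w)|$, the choice $\eta=\epsilon/C'$ proves the estimate.
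\end{remark}

\end{document}
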